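\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}_4}

\title[Arbitrary orientations of Hamilton cycles: a short proof]{Arbitrary orientations of Hamilton cycles in oriented graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Wang and Zhang proved that a large oriented graph on $n$ vertices with minimum semidegree at least $(3n-1)/8$ contains every orientation of a Hamilton cycle. We give a short proof of this theorem, together with the bound $(3n-4)/8$ for nearly directed cycles. As in the original proof, a theorem of Taylor handles robust outexpanders. We reduce the remaining, extremal, case to a labelling problem on the cycle. This case then needs only a greedy embedding and Hall's theorem, with no Regularity Lemma, Blow-up Lemma or probabilistic argument.
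\end{abstract}

\maketitle

\noindent\textbf{Keywords:} oriented graph, Hamilton cycle, semidegree, robust outexpander, Hall's theorem

\section{Introduction}

We begin with the terms needed to state the result; further notation is in Section~\ref{S:notation}. An \emph{oriented graph} is obtained from a simple graph by giving each edge a direction. The \emph{minimum semidegree} $\delta^0(G)$ is the least number that occurs as an indegree or an outdegree in $G$. An oriented path or cycle is \emph{directed} if every two consecutive edges point the same way along it, and \emph{antidirected} if no two do. The letter $n$ always denotes the order of $G$.

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph. Ghouila-Houri \cite{GH} proved the analogue for directed Hamilton cycles in digraphs. For oriented graphs, H\"aggkvist \cite{Hag} found examples of semidegree about $3n/8$ with no directed Hamilton cycle. Kelly, K\"uhn and Osthus \cite{KelKO} matched these asymptotically, and Keevash, K\"uhn and Osthus \cite{KKO} obtained the exact threshold $(3n-4)/8$ for large $n$.

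H\"aggkvist and Thomason \cite{HT95,HT97} studied the semidegree that forces all orientations of a Hamilton cycle. For large digraphs the exact answer is due to DeBiasio and Molla \cite{DM} and to DeBiasio, K\"uhn, Molla, Osthus and Taylor \cite{DKMOT}. For oriented graphs, the bound $(5/12+o(1))n$ of \cite{HT97} was lowered to $(3/8+o(1))n$ by Kelly \cite{Kelly}, whose result Taylor \cite{Taylor} extended to robust outexpanders. Wang, Wang and Zhang then removed the error term and showed that their bound is sharp.

\begin{theorem}[\cite{WWZ}]\label{T:main}
If $n$ is sufficiently large and $G$ is an oriented graph on $n$ vertices with $\delta^0(G)\ge(3n-1)/8$, then $G$ contains every oriented cycle on $n$ vertices.
\end{theorem}

Given Taylor's theorem, the difficulty lies in the extremal case, where $G$ is not a robust outexpander. In \cite{WWZ} this case is treated with the Diregularity Lemma, the Blow-up Lemma, random partitions and embeddings, and a linking theorem of DeBiasio and Treglown \cite{DT}. In this paper we prove Theorem~\ref{T:main} without these tools. We quote only Taylor's theorem and Hall's theorem. The argument also recovers the bound $(3n-4)/8$ of \cite{WWZ} for cycles with few sinks, and hence the theorem of \cite{KKO}.

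The saving comes from a different choice of edges. An extremal graph is close to a blowup of the directed $4$-cycle, with additional edges of density about $1/2$ inside two of the classes and between the other two. When the cycle has many sinks, the proof in \cite{WWZ} embeds a linear part of it on these additional edges. We use only $o(n)$ of them, which can be chosen greedily. All other edges go into almost complete bipartite graphs, where Hall's theorem applies.

Several ingredients come from earlier work. The overall plan, the special edges and the division according to the number of sinks follow \cite{WWZ}; such a division also appears in \cite{DKMOT}. Theorem~\ref{T:structure} and Lemmas~\ref{L:balance} and~\ref{L:special} are streamlined forms of Theorem~5.1 and Lemmas~6.5 and~7.2 of \cite{WWZ}. They rest on the same degree counts, in the spirit of \cite{KKO}, and are proved here in full. Winding subpaths around a cycle of clusters from varying starting points is an idea of Kelly \cite{Kelly}, and closed walks through exceptional vertices are used in \cite{KelKO,KKO}. What is new is the reduction to labellings (Lemma~\ref{L:embed}) and their construction (Lemmas~\ref{L:tours}, \ref{L:even} and~\ref{L:exact}).

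\medskip
\noindent\textbf{Organization of the paper.} Sections~\ref{S:notation}--\ref{S:prep} contain notation, an outline and the two quoted results. Section~\ref{S:structure} describes the extremal structure and makes the reduction to labellings. Cycles with few sinks are treated in Section~\ref{S:few} and cycles with many sinks in Section~\ref{S:many}. Section~\ref{S:remarks} has some closing remarks.

\section{Notation}\label{S:notation}

We write $uv$ or $u\to v$ for an edge from $u$ to $v$. For $A\subseteq V(G)$, let $d^+(v,A)$ and $d^-(v,A)$ count the outneighbors and inneighbors of $v$ in $A$, and let $d(v,A)$ be their sum. We omit $A$ when $A=V(G)$. The set of edges from $A$ to $A'$ is $E(A,A')$, its size is $e(A,A')$, and $e(A)=e(A,A)$. A \emph{matching} is a set of vertex-disjoint edges. The symbol $[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$ otherwise.

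A vertex of an oriented cycle $C$ is a \emph{sink} if both of its edges enter it, a \emph{source} if both leave it, and \emph{normal} otherwise. Sinks and sources alternate around $C$, and $\sigma=\sigma(C)$ denotes the number of each. We fix a clockwise order on $C$.

\section{Proof sketch}\label{S:sketch}

If $G$ is not a robust outexpander, then all but $o(n)$ of its vertices fall into four classes $V_j$, $j\in\ZZ$, of about $n/4$ vertices each, with nearly all edges from $V_j$ to $V_{j+1}$ present. Any oriented path can be wound around these classes, moving up one class along a forward edge and down one class along a backward edge. We look for an assignment of the vertices of $C$ to the classes that has exactly the right class sizes and obeys this rule on all but $o(n)$ edges. Each remaining edge will lie inside $V_0$ or $V_2$, or will meet a vertex whose image is specified in advance. Such an assignment is easily turned into an embedding.

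\subsection{$C$ has few sinks}
Here $C$ is a union of $o(n)$ directed paths, and we pave these with short closed walks based at $V_0$. The only obstacle is an imbalance between $V_1$ and $V_3$. The degree condition supplies enough special edges to correct it.

\subsection{$C$ has many sinks}
A path has four windings. We cut $C$ into pieces and use the four windings equally often, so that vertices, sinks and sources are all spread evenly over the classes. The pieces are joined by waiting in $V_0$ or $V_2$. Passing between these two classes takes a normal vertex or a special edge, and we arrange that at most two special edges are needed. Finally, sinks and sources are reassigned one at a time to cover the leftover vertices and correct the class sizes.

\section{Preparation}\label{S:prep}

\subsection{Robust expanders and matchings}
The following notion is from \cite{KOT}. For $S\subseteq V(G)$, let $RN^+_\nu(S)$ be the set of vertices with at least $\nu n$ inneighbors in $S$. A digraph $G$ is a \emph{robust $(\nu,\tau)$-outexpander} if $|RN^+_\nu(S)|\ge|S|+\nu n$ whenever $\tau n\le|S|\le(1-\tau)n$.

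\begin{theorem}[{\cite[Theorem 46]{Taylor}; see also \cite[Theorem 1.3]{DeB}}]\label{T:Taylor}
For every $\gamma>0$ there is $\tau>0$ such that the following holds for each $0<\nu\le\tau$ and all sufficiently large $n$. Every robust $(\nu,\tau)$-outexpander $G$ on $n$ vertices with $\delta^0(G)\ge\gamma n$ contains every oriented cycle on $n$ vertices.
\end{theorem}

We use Hall's theorem through its standard consequence that a bipartite graph with two classes of size $m$ and minimum degree at least $m/2$ has a perfect matching.

\subsection{Sequences of counterexamples}
We shall argue by contradiction. From now on, $(G,C)$ runs through a \emph{sequence of counterexamples}. By this we mean that $n=|G|=|C|\to\infty$, that $G$ is an oriented graph with $\delta^0(G)\ge(3n-4)/8$, and that $C$ is an oriented cycle not contained in $G$. Theorem~\ref{T:structure} and all the lemmas refer to such a sequence and are asserted for large $n$. Error terms $o(\cdot)$ are taken along the sequence and are uniform over the vertices concerned. \emph{Almost every} means all but $o(n)$.

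\section{The structure of $G$}\label{S:structure}

\begin{theorem}\label{T:structure}
There are disjoint sets $V_j\subseteq V(G)$, $j\in\ZZ$, each of size $n/4+o(n)$, such that
\begin{enumerate}
\item[(P1)] $d^+(v,V_{j+1}),\,d^-(v,V_{j-1})\ge n/4-o(n)$ for every $j$ and every $v\in V_j$;
\item[(P2)] $d^+(v,V_j),\,d^-(v,V_j)\ge n/8-o(n)$ for $j\in\{0,2\}$ and every $v\in V_j$;
\item[(P3)] $d^+(v,V_1),\,d^-(v,V_1)\ge n/8-o(n)$ for every $v\in V_3$.
\end{enumerate}
\end{theorem}

Fix such sets, and call the $o(n)$ vertices outside them \emph{bad}. Let $R$ be the auxiliary digraph on $\ZZ\cup V(G)$ with the following edges:
\begin{itemize}
\item the four \emph{plain} edges $j\to j+1$, and the loops $0\to0$ and $2\to2$;
\item the edges of $G$;
\item $v\to j$ whenever $d^+(v,V_j)\ge n/200$, and $j\to v$ whenever $d^-(v,V_j)\ge n/200$.
\end{itemize}

\begin{definition}
Let $\phi:V(C)\to V(R)$ be a map that sends edges to edges and uses each vertex of $G$ at most once. A vertex of $C$ with label $v\in V(G)$ is \emph{pinned} to $v$, and $B(\phi)$ is the set of all such $v$. An edge of $C$ is \emph{plain} if its image is. We call $\phi$ a \emph{labelling} if
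\begin{enumerate}
\item[(L1)] all but $o(n)$ edges of $C$ are plain;
\item[(L2)] in each of the paths that remain when the plain edges are deleted from $C$, the pinned vertices, if any, are consecutive.
\end{enumerate}
A labelling is \emph{exact} if $B(\phi)$ contains all bad vertices and $|\phi^{-1}(j)|=|V_j\setminus B(\phi)|$ for all $j\in\ZZ$.
\end{definition}

\begin{lemma}\label{L:embed}
If $C$ has an exact labelling, then $G$ contains $C$.
\end{lemma}

To construct labellings, we extend the four classes to a partition of $V(G)$. By the degree condition, every $v\in V(G)$ has an inneighbor and an outneighbor in $\ZZ$ in the digraph $R$. For $v\in V_j$ we have $j-1\to v\to j+1$ by (P1). So the following choice is possible.

\begin{definition}
A \emph{marking} is a choice of $\alpha(v),\beta(v)\in\ZZ$ with $\alpha(v)\to v\to\beta(v)$ for all $v\in V(G)$, such that $(\alpha(v),\beta(v))=(j-1,j+1)$ for each $j$ and almost every $v\in V_j$. It partitions $V(G)$ into sets $W,X,Y,Z$ as follows.
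\[
\begin{array}{c|cc}
 & \beta(v)\in\{0,1\} & \beta(v)\in\{2,3\}\\ \hline
\alpha(v)\in\{3,0\} & W & X\\
\alpha(v)\in\{1,2\} & Z & Y
\end{array}
\]
The edges in $E(X\cup Y,W\cup X)\cup E(W\cup Z,Y\cup Z)$ are called \emph{special}.
\end{definition}

The sets $W,X,Y,Z$ differ from $V_0,V_1,V_2,V_3$, respectively, in $o(n)$ vertices. We now prove the two results above.

\begin{proof}[\textbf{Proof of Theorem \ref{T:structure}}]
Take $\tau$ from Theorem~\ref{T:Taylor} with $\gamma=1/3$. For each fixed $\nu\in(0,\tau]$, only finitely many $G$ in our sequence are robust $(\nu,\tau)$-outexpanders. Hence there are $\nu=o(1)$ and a set $S$ with $\tau n\le|S|\le(1-\tau)n$ such that $T=V(G)\setminus RN^+_\nu(S)$ satisfies $|S|+|T|>n-\nu n$. Every vertex of $T$ has $o(n)$ inneighbors in $S$, so almost every vertex of $S$ has $o(n)$ outneighbors in $T$. Both sets have linear size, so the degree condition gives $|S|,|T|\le5n/8+o(n)$. Therefore $|S|,|T|\ge3n/8-o(n)$. Put
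\[
U_0=S\setminus T,\qquad U_1=V(G)\setminus(S\cup T),\qquad U_2=T\setminus S,\qquad U_3=S\cap T.
\]
Then $|U_1|\le|U_3|+\nu n$. If $U_3\neq\emptyset$, then some vertex of $U_3$ has at most $2\nu n$ neighbors in $U_3$, and it has at least $3n/4-1$ neighbors in all. Thus $|U_3|\le n/4+o(n)$, and so $|U_0|,|U_2|\ge n/8-o(n)$. Summing outdegrees over $U_0$ and indegrees over $U_2$ gives
\begin{equation}\label{E:sum}
\tfrac{3n}{8}|U_0|\le e(U_0)+e(U_0,U_1)+o(n^2),\qquad
\tfrac{3n}{8}|U_2|\le e(U_2)+e(U_1,U_2)+o(n^2).
\end{equation}
As $e(U_j)\le|U_j|^2/2$, we get $|U_0|,|U_2|\ge3n/4-2|U_1|-o(n)$. Adding the four sizes yields $n\ge3n/2-2|U_1|-o(n)$, that is, $|U_1|\ge n/4-o(n)$. It follows that $U_1$ and $U_3$, and then also $U_0$ and $U_2$, have size $n/4+o(n)$. Now \eqref{E:sum} forces
\[
e(U_0),\,e(U_2)=n^2/32+o(n^2),\qquad e(U_0,U_1),\,e(U_1,U_2)=n^2/16+o(n^2).
\]

Almost every $v\in U_0$ satisfies $d^+(v,U_0)\ge\delta^0(G)-|U_1|-o(n)\ge n/8-o(n)$, and hence $d^-(v,U_0)\le n/8+o(n)$. The average of $d^-(v,U_0)$ over $U_0$ is $n/8+o(n)$, so almost every $v\in U_0$ also has $d^-(v,U_0)\ge n/8-o(n)$. The same argument with directions reversed applies to $U_2$.

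Almost every $v\in U_3$ has $o(n)$ outneighbors in $U_2\cup U_3$ and $o(n)$ inneighbors in $U_0\cup U_3$. For such $v$,
\[
3n/4-o(n)\le d^+(v,U_0)+d(v,U_1)+d^-(v,U_2),
\]
so each of the three terms is $n/4+o(n)$. Also $d^+(v,U_1)\ge\delta^0(G)-|U_0|-o(n)\ge n/8-o(n)$, and likewise $d^-(v,U_1)\ge n/8-o(n)$.

In particular, for every $j$ only $o(n^2)$ edges from $U_j$ to $U_{j+1}$ are missing. So almost every vertex satisfies (P1)--(P3) with the sets $U_j$ in place of $V_j$. Deleting the exceptions gives the sets $V_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L:embed}}]
Map each pinned vertex to its label. Every other vertex with label $j$ will be mapped into $V_j$.

We first embed the $o(n)$ vertices that meet a non-plain edge. Grow each path in (L2) outwards from its pinned vertices, or from any vertex if it has none. When a vertex $p$ with label $j$ is reached, it is joined by a non-plain edge to at most one embedded vertex $q$. If $q$ exists, then either $q$ is pinned or $\phi(q)=j\in\{0,2\}$. By the definition of $R$ or by (P2), at least $n/200$ vertices of $V_j$ are joined to the image of $q$ in the required direction. If $q$ does not exist, all vertices of $V_j$ are candidates. By (P1), only $o(n)$ candidates are already used or violate a plain edge between $p$ and an embedded vertex. So $p$ can be embedded.

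Now treat $j=0,1,2,3$ in turn. Let $A$ be the set of unembedded vertices with label $j$, and let $U$ be the set of unused vertices of $V_j$. By exactness, $|A|=|U|=n/4+o(n)$. All edges meeting $A$ are plain, so $A$ is independent. Call $p\in A$ and $u\in U$ \emph{compatible} if mapping $p$ to $u$ respects the edges between $p$ and the vertices embedded so far. By (P1), each $p$ is compatible with almost every $u$. Again by (P1), for each $u$ only $o(n)$ vertices of $V_{j-1}$ are not inneighbors of $u$, and only $o(n)$ vertices of $V_{j+1}$ are not outneighbors of $u$. Each of these rules out at most two vertices of $A$, so $u$ is compatible with almost every $p$. Hall's theorem gives a perfect matching of compatible pairs, and this embeds $A$.
\end{proof}

\section{$C$ has few sinks}\label{S:few}

\begin{theorem}[\cite{WWZ}]\label{T:few}
There is $\xi>0$ such that, for all large $n$, every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge(3n-4)/8$ contains every oriented cycle $C$ on $n$ vertices with $\sigma(C)\le\xi n$.
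\end{theorem}

We deduce this from two lemmas. For a given marking, write $k=|X|-|Z|$, and note that $k=o(n)$.

\begin{lemma}\label{L:balance}
There are a marking and a matching $M$ of size $|k|$ such that $M\subseteq E(X\cup Y,W\cup X)$ if $k>0$, and $M\subseteq E(W\cup Z,Y\cup Z)$ if $k<0$.
\end{lemma}

\begin{lemma}\label{L:tours}
If $\sigma(C)=o(n)$, then $C$ has an exact labelling.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{T:few}}]
If no $\xi$ works, then there is a sequence of counterexamples with $\sigma(C)=o(n)$. This contradicts Lemmas~\ref{L:tours} and~\ref{L:embed}.
\end{proof}

\subsection{Proof of Lemma \ref{L:balance}}
Start with any marking. If $k=0$, take $M=\emptyset$. We assume $k>0$, since the case $k<0$ follows by adding $2$ to all labels below, which exchanges $W$ with $Y$ and $X$ with $Z$.

If some $v\in X\cup Y$ has $v\to j$ with $j\in\{0,1\}$, reset $\beta(v)=j$. If some $v\in W\cup X$ has $j\to v$ with $j\in\{1,2\}$, reset $\alpha(v)=j$. As $k=|W\cup X|-|W\cup Z|$, each such step lowers $k$ by exactly one. Continue until $k=0$ or no step is possible. This takes $o(n)$ steps, so we still have a marking, and we may assume that $k\ge1$.

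Let $m=e(X\cup Y,W\cup X)$. Since no step is possible, each vertex meets at most $4n/200+o(n)\le n/40$ of these $m$ edges. Averaging indegrees over $W$, outdegrees over $Y$ and total degrees over $X$, we obtain
\begin{align*}
\delta^0(G)&\le(|W|-1)/2+|Z|+e(X\cup Y,W)/|W|,\\
\delta^0(G)&\le(|Y|-1)/2+|Z|+e(Y,W\cup X)/|Y|,\\
2\delta^0(G)&\le n-|X|+2e(X)/|X|.
\end{align*}
Each of the $m$ edges is counted at most twice on the right, and $|W|,|X|,|Y|\ge n/5$. Adding the three inequalities gives
\[
\frac{3n}{2}-2\le4\delta^0(G)\le\frac{3n}{2}-1-\frac{3k}{2}+\frac{10m}{n}.
\]
Thus $10m/n\ge3k/2-1\ge k/2$, so $m\ge kn/20$. A maximal matching $M'$ among the $m$ edges meets all of them, so $m\le2|M'|\cdot n/40$. Hence $|M'|\ge k$, and any $k$ of its edges form $M$.\qed

\subsection{Proof of Lemma \ref{L:tours}}
A \emph{tour} is a closed directed walk in $R$ from $0$ to $0$, and its \emph{length} is its number of edges. We choose tours that together use each label other than $0$ the right number of times, and then lay them along $C$.

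\medskip\noindent\textbf{Step 1: Tours through the bad vertices and $M$.}
Take the marking and the matching $M$ from Lemma~\ref{L:balance}. Let $B_0$ consist of the bad vertices, the ends of the edges of $M$, and all $v\in V_j$, $j\in\ZZ$, with $(\alpha(v),\beta(v))\neq(j-1,j+1)$. Then $|B_0|=o(n)$, $X\setminus B_0=V_1\setminus B_0$ and $Z\setminus B_0=V_3\setminus B_0$. Partition $B_0$ into the edges of $M$ and single vertices. For each part $Q$, viewed as a directed path from $a$ to $b$, take the tour
\[
0,1,\dots,\alpha(a),\ Q,\ \beta(b),\dots,3,0,
\]
in which the portions before and after $Q$ each consist of between one and four plain edges. Its length is at most $11$.

The \emph{surplus} of a tour is its number of visits to $\{1\}\cup X$ minus its number of visits to $\{3\}\cup Z$. The portion before $Q$ contributes $[a\in Y\cup Z]$, and the portion after $Q$ contributes $-[b\in X\cup Y]$. Each vertex $v$ of $Q$ contributes $[v\in X\cup Y]-[v\in Y\cup Z]$. So the surplus is $0$ if $Q$ is a single vertex. If $Q=ab\in M$, it is $[a\in X\cup Y]-[b\in Y\cup Z]$, which is the sign of $k$. The total surplus is therefore $k=|X|-|Z|$.

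For $j=1,2,3$, let $m_j$ be $|V_j\setminus B_0|$ minus the number of visits of these tours to $j$. Then $m_j=n/4+o(n)$, and we have just shown that $m_1=m_3$.

\medskip\noindent\textbf{Step 2: The other tours.}
Let $\ell$ be $3m_1+m_2$ plus the total length of the tours in Step~1, so that $\ell=n+o(n)$. Put
\[
g=|m_1-m_2|+|\ell-n|+11(2\sigma+1)=o(n).
\]
Add the following tours, the first kind being available by (P3):
\begin{itemize}
\item $0,1,z,1,2,3,0$, for each of $g$ distinct vertices $z\in V_3\setminus B_0$;
\item $m_2-m_1+g$ copies of $0,1,2,2,3,0$;
\item $2m_1-m_2-3g$ copies of $0,1,2,3,0$.
\end{itemize}
The new tours visit $1$, $2$ and $3$ exactly $m_1$, $m_2$ and $m_3-g$ times, and their total length is $3m_1+m_2-g$. Let $B$ be $B_0$ together with the $g$ vertices $z$. Then all the tours together visit each vertex of $B$ once, and each $j\in\{1,2,3\}$ exactly $|V_j\setminus B|$ times. Their total length $\ell-g$ is $n-o(n)$, and is at most $n-11(2\sigma+1)$.

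\medskip\noindent\textbf{Step 3: Laying the tours along $C$.}
Split $C$ into at most $2\sigma+1$ edge-disjoint directed paths, cutting it open at one vertex if it is directed. Lay the tours end to end along these paths, filling each path from its start. At least $11(2\sigma+1)$ edges are uncovered at all times, so some path always has room for the next tour. Give label $0$ to all vertices that are not interior to a tour, so that every uncovered edge is sent to the loop at $0$.

Only $o(n)$ edges are not plain, so (L1) holds. The pinned vertices of each tour are consecutive, and each tour begins and ends with a plain edge, so (L2) holds. The labels $1,2,3$ occur the right number of times. Since $|C|=|G|$, so does the label $0$.\qed

\section{$C$ has many sinks}\label{S:many}

\begin{theorem}[\cite{WWZ}]\label{T:many}
For every $\xi>0$ and all large $n$, every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge(3n-1)/8$ contains every oriented cycle $C$ on $n$ vertices with $\sigma(C)\ge\xi n$.
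\end{theorem}

Fix any marking. Call a labelling \emph{uniform} if each $j\in\ZZ$ is the label of $n/4+o(n)$ vertices, among which are $\sigma/4+o(n)$ sinks and $\sigma/4+o(n)$ sources. We need three lemmas.

\begin{lemma}\label{L:special}
If $\delta^0(G)\ge(3n-1)/8$, then there is a special edge. If moreover $n$ is even, then there are two disjoint special edges.
\end{lemma}

\begin{lemma}\label{L:even}
Suppose that there is a special edge, and that there are two disjoint ones if $C$ is antidirected. Then $C$ has a uniform labelling.
\end{lemma}

\begin{lemma}\label{L:exact}
If $\sigma(C)\ge\xi n$ for a fixed $\xi>0$ and $C$ has a uniform labelling, then $C$ has an exact labelling.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorems \ref{T:many} and \ref{T:main}}]
If Theorem~\ref{T:many} fails for some $\xi$, then there is a sequence of counterexamples with $\delta^0(G)\ge(3n-1)/8$ and $\sigma(C)\ge\xi n$. An antidirected cycle has even order, so Lemmas~\ref{L:special}--\ref{L:exact} give an exact labelling of $C$. This contradicts Lemma~\ref{L:embed}. Theorem~\ref{T:main} follows by combining Theorem~\ref{T:few} with Theorem~\ref{T:many} for the same $\xi$.
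\end{proof}

\subsection{Proof of Lemma \ref{L:special}}
Let $F$ be the undirected graph formed by the edges of $G$ that lie inside $X$, inside $Z$, or between $W$ and $Y$. All these edges are special. For any $w\in W$, $x\in X$, $y\in Y$ and $z\in Z$, let $s$ be the sum of their four degrees in $F$. Then
\begin{align*}
8\delta^0(G)&\le d(w)+d(x)+d(y)+d(z)\\
&\le(n-1-|Y|)+(n-|X|)+(n-1-|W|)+(n-|Z|)+s=3n-2+s.
\end{align*}
Hence $s\ge1$, and $F$ has an edge. If $n$ is even, then $8\delta^0(G)\ge3n$ by parity, so $s\ge2$ for every choice of $w,x,y,z$. Suppose that $F$ has no two disjoint edges, so that its edges form a triangle or a star. For a triangle, choosing $w,x,y,z$ outside it gives $s=0$. For a star, all leaves lie in one of $W,X,Y,Z$, so avoiding the center gives $s\le1$. Both are impossible for even $n$.\qed

\subsection{Proof of Lemma \ref{L:even}}
Let $t=\lfloor\frac12\log_2n\rfloor$. Partition $V(C)$ into $\lceil n/t\rceil$ subpaths of at most $t$ vertices. Let $N$ consist of the first and the last normal vertex of each subpath that has a normal vertex, so that $|N|=o(n)$. The $o(n)$ components of $C-N$ are called \emph{pieces}; if $C$ is antidirected, then $C$ itself is the only piece. A piece is \emph{short} if it has at most $t$ vertices, and \emph{long} otherwise. A piece containing a normal vertex lies within one subpath, so long pieces consist of sinks and sources only.

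\medskip\noindent\textbf{Step 1: Short pieces.}
An oriented path has exactly four maps to $\ZZ$ that make all its edges plain. These \emph{windings} differ by additive constants. There are fewer than $2^t\le\sqrt n$ oriented paths with at most $t$ vertices. So all but $3\sqrt n$ of the short pieces can be grouped into quadruples of identically oriented pieces. Give the members of each quadruple the four different windings, and give any winding to the leftover pieces.

Within a quadruple, each position receives each label once. The leftover pieces and the ends of all pieces account for $o(n)$ vertices. Hence each label receives, up to $o(n)$, a quarter of the vertices, of the sinks and of the sources in short pieces.

\medskip\noindent\textbf{Step 2: Long pieces.}
List the vertices of the long pieces in clockwise order, starting at the beginning of a piece if $N\neq\emptyset$. Cut the list into four consecutive parts $L_0,L_1,L_2,L_3$ whose sizes differ by at most one. Give label $j$ to the sinks in $L_j$ and label $j-1$ to the sources in $L_j$. Every edge inside $L_j$ is then plain. Sinks and sources alternate along each long piece. So each label receives, up to $o(n)$, a quarter of the sinks and of the sources in long pieces. Note that
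\begin{equation}\label{E:even}
\text{the only even label in $L_0\cup L_1$ is $0$, and the only even label in $L_2\cup L_3$ is $2$.}
\end{equation}

\medskip\noindent\textbf{Step 3: Gaps.}
The vertices of $N$ are still unlabelled. If there are long pieces, erase the labels of the first five vertices of each $L_j$. The labelled vertices now induce $o(n)$ paths, all of whose edges are plain. Erase the label of every end of these paths that has an odd label. Labels alternate in parity along plain edges, so the remaining paths have even labels at both ends.

Call a maximal unlabelled subpath of $C$ a \emph{gap}. The gaps contain $o(n)$ vertices in total, so filling them in will not affect (L1) or uniformity. Let $P$ be a gap. Its two neighbors on $C$ have labels in $\{0,2\}$.

\smallskip\noindent\emph{Case 1: the two labels are equal.} Give this label to all of $P$, using a loop of $R$.

\smallskip\noindent\emph{Case 2: they differ, and $P$ contains a normal vertex $r$.} Let $h$ be the label of the neighbor of $P$ on the side from which an edge enters $r$. Give label $h$ to the vertices of $P$ on that side, label $h+1$ to $r$, and label $h+2$ to the rest of $P$.

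\smallskip\noindent\emph{Case 3: they differ, and $P$ contains no normal vertex.} Then $P$ and its neighbors avoid $N$, so they lie in one piece. This piece is long, because in a short piece only the ends can have lost their labels. By \eqref{E:even}, in crossing $P$ clockwise we pass from $L_1$ to $L_2$ or from $L_3$ to $L_0$, so $P$ contains the first five vertices of $L_2$ or of $L_0$. Passing from $L_3$ to $L_0$ within a piece is possible only if $C$ is antidirected. Thus Case~3 occurs at most once, or at most twice if $C$ is antidirected, and we can give each such gap its own special edge $uv$, these edges being disjoint.

As $uv$ is special, there is $h\in\{0,2\}$ with $\beta(u)\in\{h,h+1\}$ and $\alpha(v)\in\{h+1,h+2\}$. So $R$ contains the antidirected walk
\[
h\ \to\ \beta(u)\ \leftarrow\ u\ \to\ v\ \leftarrow\ \alpha(v)\ \to\ h+2 .
\]
The gap $P$ and its neighbors form a path of at least seven vertices, all of them sinks or sources. Read this path from the end with label $h$. One of its first two vertices is a source. Starting there, give six consecutive vertices the six labels of the walk. Give label $h$ to any earlier vertex and label $h+2$ to all later ones.

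\smallskip
It remains to check (L2). Only the gaps of Case~3 contain pinned vertices, and each contains two adjacent ones. If there are two such gaps, then both arcs of $C$ between them have $n/2-o(n)$ edges, so both contain a plain edge.\qed

\subsection{Proof of Lemma \ref{L:exact}}
Let $\phi$ be a uniform labelling. Call a sink or source \emph{free} if it is the middle vertex of a subpath with four plain edges. A vertex of $G$ is \emph{unused} if it is not in $B(\phi)$. We modify $\phi$ by two operations.
\begin{enumerate}
\item[(a)] Pin a free sink with label $j$ to an unused vertex $v$ with $j-1\to v$.
\item[(b)] Pin a free source with label $j$ to an unused vertex $v$ with $v\to j+1$.
\end{enumerate}
The neighbors of the newly pinned vertex have label $j-1$ in (a) and $j+1$ in (b), so edges are still sent to edges. The two new non-plain edges lie between two plain edges, so (L2) is preserved.

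Initially, each $j\in\ZZ$ is the label of at least $\xi n/4-o(n)$ free sinks and at least $\xi n/4-o(n)$ free sources. An operation spoils at most five free vertices. We shall perform $o(n)$ operations, so (L1) persists, and free sinks and sources with every label remain available.

First, apply (a) with $j=\alpha(v)+1$ to each unused bad vertex $v$. After this, the numbers
\[
D_j=|\phi^{-1}(j)|-|V_j\setminus B(\phi)|\qquad(j\in\ZZ)
\]
are all $o(n)$ and have sum zero. Pinning a vertex with label $j$ to an unused vertex of $V_{j+1}$ lowers $D_j$ by one and raises $D_{j+1}$ by one. This can be done for every $j$.
\begin{itemize}
\item For $j\in\{1,3\}$, use (b): every $v\in V_{j+1}$ has $v\to j+1$ by (P2).
\item For $j=2$, use (a): every $v\in V_3$ has $1\to v$ by (P3).
\item For $j=0$, use (a). By (P3), $e(V_3,V_1)\ge n^2/32-o(n^2)$. At most $n^2/800+o(n^2)$ of these edges end at vertices with fewer than $n/200$ inneighbors in $V_3$. So at least $n/10$ vertices $v\in V_1$ have $3\to v$.
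\end{itemize}
With at most three operations we can thus move one unit from any positive $D_j$ to any negative one, leaving the other two unchanged. After $o(n)$ operations all $D_j$ vanish, and the labelling is exact.\qed

\section{Concluding remarks}\label{S:remarks}

DeBiasio \cite{DeB} has recently proved Theorem~\ref{T:Taylor} without the Regularity Lemma. The proof in \cite{WWZ} also applies that lemma directly, in the extremal case, whereas ours does not. Together with \cite{DeB}, the present argument therefore gives a regularity-free proof of Theorem~\ref{T:main}. We have not estimated how large $n$ must be, and we have not considered the pancyclicity results of \cite{WWZ}.

The exact degree bounds enter only in Lemmas~\ref{L:balance} and~\ref{L:special}. Everywhere else, $\delta^0(G)\ge3n/8-o(n)$ is enough. It would be interesting to know whether labellings also help under Ore-type conditions, where the antidirected case was settled by Cai, Wang, Wang and Zhang \cite{CWWZ} and the four classes need not have equal sizes.

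\end{document}
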